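\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\Code}{\mathscr{C}}
\newcommand{\ET}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\GV}{R_{\mathrm{GV}}}
\newcommand{\RU}{R_{\mathrm{U}}}

\begin{document}
\title{Coding over Sets at Constant Error Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes over unordered sets of $M=q^{\beta L}$ sequences of length $L$, when the number of worst-case errors per sequence is proportional to $L$. Suppose that the largest block code of length $L$ correcting $\epsilon$ errors has $A$ codewords. We prove that a code over sets correcting $\epsilon$ errors in every sequence stores at most $O(AL^{11})$ bits, however large $M$ is. This holds for substitutions, insertions, deletions and their combinations. It determines the zero-rate threshold of the channel in terms of the rate of classical codes, for all fractions of lost and erroneous sequences, and it gives the exact capacity at high noise. For substitutions and a positive fraction of lost sequences, we enclose the capacity between two evaluations of one formula, at the Gilbert-Varshamov bound and at the Elias and linear programming bounds. For memoryless noise of zero-error capacity $C_0$ and a fraction $\sigma$ of lost sequences, we show that the zero-error capacity is $(1-\sigma)\max\{C_0-\beta,0\}$. The proofs rest on a decomposition of the vertex subsets of an arbitrary graph into a sparse core and a remainder whose perfect matchings are guaranteed by a short label.
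\end{abstract}

\begin{IEEEkeywords}
coding over sets, DNA data storage, worst-case errors, zero-error capacity, linear programming bound
\end{IEEEkeywords}

\section{Introduction}
A DNA storage system writes data on many short strands and returns them in no particular order. Lenz, Siegel, Wachter-Zeh and Yaakobi \cite{LSWY} introduced the following worst-case model for it. A codeword is a set of $M$ sequences of length $L$. At most $s$ sequences are lost, and at most $t$ others suffer up to $\epsilon$ errors each. Good bounds are known when $\epsilon$ is constant and when it is unrestricted. Synthesis and sequencing, however, produce errors at some rate per symbol. This leads to $\epsilon=\delta L$, with $s$ and $t$ proportional to $M=q^{\beta L}$, and to the question of which rates are achievable.

The natural scheme takes all $M$ sequences from a block code that corrects $\epsilon$ errors. It requires a block code with at least $M$ codewords, and it is far from clear that such a code is necessary. The sequences of one codeword may be close to each other. Without losses, two sets are distinguishable as soon as a single sequence of the first is far from all sequences of the second, so averaging arguments of Plotkin type do not apply. For \emph{ordered} sequences, coding across positions is the problem of the Shannon capacity of a graph, which can be exponentially larger than the independence number \cite{AO}.

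The only converse known to us is a covering argument. If $\beta>1-H_q(\delta)$, the channel can move every sequence into a covering code with far fewer than $M$ words, and the rate is zero. For $q=4$ and $\beta=0.07$, which is typical of experiments \cite[Table I]{LSWY}, this excludes only $\delta>0.55$. Block codes on the Gilbert-Varshamov bound reach $\delta=0.27$.

We show that the block code is necessary. If all sequences may be erroneous, the number of bits that can be stored is at most the \emph{number of codewords} of the best block code, up to a factor polynomial in $L$. Every upper bound for classical codes thus becomes a bound for codes over sets, at the same error radius. In the example above, the threshold lies between $0.27$ and $0.32$. We deduce the zero-rate threshold for all error types and the capacity at high noise. We also extend the Elias and linear programming bounds to codes over sets, and we determine the zero-error capacity for memoryless noise.

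Some questions remain open. At low noise we bound the capacity but do not determine it. Indeed, our results show that a formula for all parameters would solve the classical rate-distance problem. We also do not narrow the factor-two gap of \cite{LSWY} for constant $t$.

{\bf Related work:} Wei and Schwartz \cite{WS} improved the bounds of \cite{LSWY} for constant and for unrestricted $\epsilon$. Sima, Raviv and Bruck \cite{SRB} limit the total number of errors in the set instead. For a distance that adds the errors over all sequences, Song, Cai and Immink \cite{SCI} proved bounds of Singleton and Plotkin type. The probabilistic counterpart of our problem is the noisy shuffling channel of Shomorony and Heckel \cite{SH}, see also \cite{WM}. Liu and Raviv \cite{LR} recently proved that its capacity under binary symmetric noise with crossover probability $\delta$ is $\max\{1-H_2(\delta)-\beta,0\}$. The closest combinatorial result is due to Terpai \cite{Ter}. For a \emph{fixed} graph with independence number $\alpha$, he showed that the number of distinguishable multisets of $M$ vertices grows with exponent $\alpha-1$ as $M\to\infty$. In our setting the graph has more vertices than the set has elements, so a bound that is uniform in the graph is required.

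Our proofs use three known ideas. These are the extraction of expanders by maximizing a penalized density \cite{KS}, the fingerprints of the container method \cite{KW}, and the spectral form of the linear programming bound \cite{NS}.

Section~\ref{sec:model} defines the model and states the main results. Section~\ref{sec:gv} contains Gilbert-Varshamov bounds, and Section~\ref{sec:upper} contains the upper bounds. Section~\ref{sec:const} gives the matching constructions, and Section~\ref{sec:concl} concludes.

\section{Channel Model}\label{sec:model}
\subsection{Notation}
We fix $q\ge2$ and put $\Sigma_q=\mathbb{Z}_q$ and $\theta=1-1/q$. The logarithm $\log$ is binary, and $x^+=\max\{x,0\}$. Hamming distance and weight are denoted by $d_{\mathrm H}$ and $\wt$. The $q$-ary entropy function $H_q$ is extended by $H_q(x)=1$ for $x\ge\theta$. For integers $A\ge M\ge1$ and $0\le j\le M$ we use
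\begin{equation}\label{eq:binom}
\binom{A}{M}\ge\Big(\frac AM\Big)^M,\qquad \frac{M^j}{j!}\le \e^M,\qquad \binom Aj\le \e^M\Big(\frac AM\Big)^j .
\end{equation}

Two vertices of a graph $G$ are \emph{close} if they are equal or adjacent, and \emph{far} otherwise. The set of vertices close to some element of $F$ is $\Gamma(F)$. Two sets of vertices are \emph{matchable} if some bijection between them pairs only close vertices. We write $\alpha(G)$ for the independence number. The Shannon capacity \cite{Sha} is $\Theta(G)=\sup_k\alpha(G^k)^{1/k}$, where two words are far in $G^k$ if they are far in some position.

\subsection{DNA Channel Model}
An error type $\ET$ is a combination of insertions ($\mathbb I$), deletions ($\mathbb D$) and substitutions ($\mathbb S$). The ball $B^\ET_\epsilon(\ve x)$ consists of the sequences obtained from $\ve x\in\Sigma_q^L$ by at most $\epsilon$ errors of type $\ET$.

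\begin{defn}[\cite{LSWY}]
The input of the $(s,t,\epsilon)_\ET$ channel is a set $\cS\subseteq\Sigma_q^L$ of size $M$. At most $s$ sequences are lost, and at most $t$ further sequences $\ve x$ are replaced by another element of $B^\ET_\epsilon(\ve x)$. The output is the set of resulting sequences. Two inputs are \emph{confusable} if they have a common output. A family $\Code$ of inputs is \emph{$(s,t,\epsilon)_\ET$-correcting} if no two of its members are confusable.
\end{defn}

Two graphs on $\Sigma_q^L$ describe the errors in one sequence. In $G_1$, the sequences $\ve x,\ve y$ are close if $\ve y\in B^\ET_\epsilon(\ve x)$. This relation is symmetric, since $\ve x$ and $\ve y$ have equal length. In $G_2$, they are close if their balls intersect. Thus $\alpha_1=\alpha(G_1)$ and $\alpha_2=\alpha(G_2)$ are the largest sizes of block codes that detect, respectively correct, $\epsilon$ errors. For $\ET=\mathbb S$, $\alpha_j$ is the largest size of a code with minimum distance greater than $j\epsilon$. For $\ET\in\{\mathbb I,\mathbb D\}$ we have $\alpha_1=q^L$.

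\begin{lemma}\label{lem:conf}
Let $\cS,\cS'$ be two inputs.
\begin{enumerate}
\item Suppose that, after removing at most $s$ sequences from each set, the rest can be paired so that $n_1$ pairs are close in $G_1$, another $n_2$ pairs are close in $G_2$, and all other pairs are equal. If $n_1+2n_2\le2t$, the sets are confusable.
\item If the sets are confusable, then $\cS'$ has a partition $Z_0,Z_1,Z_2,Z_3$ with $Z_0\subseteq\cS$, $|Z_1|+2|Z_2|\le2t$ and $|Z_3|\le s$, such that for $j=1,2$ each element of $Z_j$ is close in $G_j$ to an element of $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let the removed sequences be lost. Move both members of each of the $n_2$ pairs to a common sequence. In half of the $n_1$ pairs move the first member to the second, and in the other half do the opposite. Each set has at most $n_2+\lceil n_1/2\rceil\le t$ erroneous sequences.

2) For each sequence of a common output, choose one preimage in $\cS$ and one in $\cS'$, error-free whenever possible. The same number $u$ of sequences is left unchosen in each set, and each of them is lost or erroneous. With $v=(u-s)^+$, at least $v$ of them are erroneous. Hence at most $t-v$ chosen sequences of each set are erroneous. Put a chosen sequence of $\cS'$ into $Z_j$ if $j$ of the two corresponding preimages are erroneous. Put $v$ unchosen erroneous sequences of $\cS'$ into $Z_2$, and the remaining $u-v\le s$ sequences into $Z_3$. Then $|Z_1|+2|Z_2|\le2(t-v)+2v$.
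\end{proof}

\begin{defn}
Fix $0<\beta,\delta<1$, $0\le\sigma<1$ and $0<\tau\le1-\sigma$. Put $M=\lfloor q^{\beta L}\rfloor$, $s=\lfloor\sigma M\rfloor$, $t=\lceil\tau M\rceil$ and $\epsilon=\lfloor\delta L\rfloor$. The \emph{capacity} and the two \emph{classical rates} are
$$C=\limsup_{L\to\infty}\max_{\Code}\frac{\log_q|\Code|}{ML},\qquad R_j=\limsup_{L\to\infty}\frac{\log_q\alpha_j}{L},$$
where $\Code$ ranges over the $(s,t,\epsilon)_\ET$-correcting codes.
\end{defn}

\subsection{Main Results}
The first theorem holds for all parameters.

\begin{thm}\label{thm:main}
There is a constant $c_q$ such that, for every error type and all $M,L,t,\epsilon$ and $s<M$, every $(s,t,\epsilon)_\ET$-correcting code satisfies
\begin{align*}
\log|\Code|&\le\log\binom{q^L}{(M-s-2t)^+}+c_qL^{11}\alpha_1,\\
\log|\Code|&\le\log\binom{q^L}{(M-s-t)^+}+c_qL^{11}\alpha_2 .
\end{align*}
In particular, $\log|\Code|\le c_qL^{11}\alpha_2$ if $t=M-s$.
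\end{thm}

Corollary~\ref{cor:tight} shows that the last bound is tight up to the polynomial factor in a wide range.

\begin{thm}\label{thm:threshold}
The following statements hold for every error type.
\begin{enumerate}
\item If $\beta>R_1$, then $C=(1-\beta)(1-\sigma-2\tau)^+$.
\item If $\ET\in\{\mathbb I,\mathbb D\}$ and $\beta>R_2$, then $C=(1-\beta)(1-\sigma-\tau)$.
\item If $\sigma+\tau=1$, then $C>0$ for $\beta<R_2$ and $C=0$ for $\beta>R_2$. If $\sigma+\tau<1\le\sigma+2\tau$, the same holds with $R_1$ in place of $R_2$. If $\sigma+2\tau<1$, then $C>0$.
\end{enumerate}
\end{thm}

The values in 1) and 2) are also the capacities for an unrestricted number of errors per sequence. Beyond the threshold, it therefore does not help to know that an erroneous sequence has only $\delta L$ errors. Any bound on $R_j$ can be inserted in the theorem, including the recent improvements of the linear programming bound for binary codes \cite{AG,Barg}.

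For substitutions we obtain bounds at all noise levels. Put
$$\kappa_0=(1-\sigma-2\tau)^+,\qquad \kappa_2=(\sigma+2\tau-1)^+,$$
and $\kappa_1=1-\sigma-\kappa_0-\kappa_2$. Then $\kappa_1\ge0$ and $\kappa_1+2\kappa_2=2\tau$. Define
$$\Psi(r_1,r_2)=\kappa_0(1-\beta)+\kappa_1(r_1-\beta)^++\kappa_2(r_2-\beta)^+ .$$
Let $\GV(x)=1-H_q(x)$. For $0<x<\theta$, let $\RU(x)$ be the smaller of the Elias bound and the first linear programming bound \cite{MRRW,vL},
$$1-H_q\Big(\theta-\theta\sqrt{1-x/\theta}\Big)\quad\text{and}\quad H_q(\gamma(x)),$$
where $\gamma(x)=\big(\sqrt{\theta(1-x)}-\sqrt{x/q}\big)^2$. For $x\ge\theta$ put $\RU(x)=0$.

\begin{thm}\label{thm:sub}
Let $\ET=\mathbb S$ and $\sigma>0$. Then
$$\Psi\big(\GV(\delta),\GV(2\delta)\big)\le C\le\Psi\big(\RU(\delta),\RU(2\delta)\big).$$
If $\beta>R_j$, the $j$-th argument on the right may be replaced by $0$. The lower bound also holds for $\sigma=0$.
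\end{thm}

The remaining gap is thus the one between these classical bounds. It disappears for memoryless errors. In that model, each symbol $a$ has a nonempty set of possible outcomes, at most $s$ sequences are lost, and every symbol of the other sequences is replaced by one of its outcomes. Let $G_0$ be the graph on $\Sigma_q$ that joins symbols with a common outcome, and let $C_0=\log_q\Theta(G_0)$.

\begin{thm}\label{thm:dmc}
For memoryless errors, $C=(1-\sigma)(C_0-\beta)^+$.
\end{thm}

\section{Gilbert-Varshamov Bounds}\label{sec:gv}
We begin with a standard bound for constant-weight codes.

\begin{lemma}\label{lem:subsets}
Let $I$ be a set of size $A\ge M$, and let $0\le u\le M$. There are at least $(A/M)^{M-u}(2\e)^{-M}$ subsets of $I$ of size $M$ such that any two of them satisfy $|\cS\setminus\cS'|>u$.
\end{lemma}
\begin{proof}
Choose the subsets greedily. By \eqref{eq:binom}, each choice excludes at most $\sum_{j\le u}\binom Mj\binom Aj\le(2\e)^M(A/M)^u$ of at least $(A/M)^M$ candidates.
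\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sub}]
Put $g_3=1-\beta$ and $g_j=\min\{g_3,H_q(j\delta)\}$ for $j=1,2$. Concavity of $H_q$ gives $g_1\le g_2\le2g_1$.

Fix $\cS$, and count the sets confusable with it by Lemma~\ref{lem:conf}. There are at most $2^M$ choices for $Z_0$. For $j\ge1$, the set $Z_j$ lies in a fixed set of size at most $2Mq^{g_jL}$. By \eqref{eq:binom}, it has at most $2^{O(M)}q^{x_jg_jML}$ choices of size $x_jM$. Here $x_3\le\sigma$, $x_1+2x_2\le2\tau+o(1)$ and $x_1+x_2+x_3\le1$. We claim that
$$x_1g_1+x_2g_2+x_3g_3\le\sigma g_3+\kappa_1g_1+\kappa_2g_2+o(1).$$
If $\sigma+2\tau\le1$, this follows from $g_2\le2g_1$. Otherwise put $y=2g_1-g_2\in[0,g_3]$. The left side equals
$$x_3(g_3-y)+(x_1+x_2+x_3)y+(x_1+2x_2)(g_2-g_1).$$
This is at most $\sigma(g_3-y)+y+2\tau(g_2-g_1)+o(1)$, which is the right side.

Greedy selection now gives the rate $1-\beta-\sigma g_3-\kappa_1g_1-\kappa_2g_2$. This equals $\Psi(\GV(\delta),\GV(2\delta))$, because $\sigma+\kappa_0+\kappa_1+\kappa_2=1$ and $1-\beta-g_j=(\GV(j\delta)-\beta)^+$.
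\end{proof}

\section{Upper Bounds}\label{sec:upper}
If the sequences of each codeword were pairwise far, we could list them in all $M!$ orders and obtain an ordered code. The difficulty lies in codewords with many close pairs. Rounding such sequences to nearby representatives would lose a constant factor in the error radius. We show instead that the dense part of a set can be described by a few bits, in such a way that any two sets with the same description are matchable.

\subsection{Sparse Cores}
In this subsection, $G$ is an arbitrary graph on a set $V$ of $N\ge2$ vertices, and
$$\alpha=\alpha(G),\qquad \ell=\lceil\log N\rceil,\qquad D=2^{35}\ell^{10}.$$
We have not optimized the constants. The next lemma is proved in Appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:cluster}
There is a family of nonempty vertex sets with tags, called \emph{clusters}, with the following properties. A tag is a list of integers from $\{0,\dots,N\}$, and no tag is a proper prefix of another.
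\begin{enumerate}
\item Two clusters with the same tag are matchable.
\item Let $d\ge D$ be an integer. Every subgraph of $G$ with minimum degree at least $d$ contains a cluster $Q$ whose tag has length at most $2^{37}\ell^9|Q|/d$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:core}
Every $X\subseteq V$ can be given a \emph{label} and a \emph{core} $K(X)\subseteq X$ such that the following hold.
\begin{enumerate}
\item $K(X)$ is a union of $D$ independent sets, so $|K(X)|\le D\alpha$.
\item The sets of size $m$ have at most $2^{\min\{8m,\,2^{40}\ell^{11}\alpha\}}$ different labels.
\item If $X$ and $X'$ have the same label, then $X\setminus K(X)$ and $X'\setminus K(X')$ are matchable.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $Y_1=X$. Let $d_i$ be the largest minimum degree of a subgraph of $G[Y_i]$, or $0$ if $Y_i$ is empty. Greedy coloring splits $Y_i$ into $d_i+1$ independent sets. If $d_i<D$, stop and put $K(X)=Y_i$. Otherwise remove a cluster $Q_i$ given by Lemma~\ref{lem:cluster} with $d=d_i$, and put $Y_{i+1}=Y_i\setminus Q_i$. The label is the concatenation of the tags. It determines the individual tags, so 1) and 3) follow.

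The label has length at most $2^{37}\ell^9\sum_i|Q_i|/d_i$. Since $d_i\ge D$, this is at most $4m/\ell$. Moreover, $|Y_i|\le(d_i+1)\alpha\le2d_i\alpha$, so
$$\sum_i\frac{|Q_i|}{d_i}\le2\alpha\sum_i\frac{|Q_i|}{|Y_i|}\le2\alpha\sum_{j=1}^N\frac1j\le4\alpha\ell .$$
The length is therefore also at most $2^{39}\ell^{10}\alpha$. There are at most $(N+2)^n\le2^{2\ell n}$ lists of length at most $n$, which proves 2).
\end{proof}

For every core, fix a partition into $D$ independent sets, some of which may be empty. A \emph{listing} of the core is a word that lists the first of these sets in any order, then the second, and so on. By the multinomial theorem, a core of size $k$ has at least $k!/D^k$ listings. Two listings of the same core are far in every position in which they differ.

\begin{thm}\label{thm:graph}
Let $m\ge1$, and let $\mathcal F$ be a family of $m$-element subsets of $V$, no two of which are matchable. Then
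\begin{align}
\log|\mathcal F|&\le2^{41}\ell^{11}\alpha(G),\label{eq:alpha}\\
\log|\mathcal F|&\le m\Big(\log\frac{\Theta(G)}m\Big)^++m\log(2^8\e D).\label{eq:theta}
\end{align}
\end{thm}
\begin{proof}
Let $\mathcal F'$ be a largest subfamily with a common label. Its cores have a common size $k\le\min\{m,D\alpha\}$, and no two of them are matchable. In particular they are distinct, so $|\mathcal F'|\le N^{D\alpha}$. Together with the number of labels, this gives \eqref{eq:alpha}.

The listings of all these cores form an independent set in $G^k$. Hence, by \eqref{eq:binom},
$$|\mathcal F'|\le\frac{D^k\Theta(G)^k}{k!}\le(\e D)^m\max\Big\{1,\frac{\Theta(G)}m\Big\}^m .$$
There are at most $2^{8m}$ labels, which gives \eqref{eq:theta}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:graph} extends to multisets, with $N$ replaced by $mN$. To see this, replace each vertex by a clique of size $m$, which changes neither $\alpha$ nor $\Theta$.
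\end{remark}

\subsection{Non-Asymptotic Bounds}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first bound, take $G=G_1$ and $m=\min\{2t,M-s\}$. For the second, take $G=G_2$ and $m=\min\{t,M-s\}$. Split each codeword arbitrarily into sets $X_0$, $X$ and $X_3$ of sizes $M-s-m$, $m$ and $s$. By Lemma~\ref{lem:conf}, two codewords with the same $X_0$ and with matchable sets $X$ are confusable. Therefore each $X_0$ occurs in at most $2^{2^{41}\ell^{11}\alpha(G)}$ codewords, by \eqref{eq:alpha}. Since $\ell\le L\lceil\log q\rceil$, the theorem follows.
\end{proof}

\subsection{Asymptotic Bounds for Substitution Errors}
The listings of the cores form an ordered code, but its words may be at distance zero in most positions. Classical bounds do not apply to such a code directly. When $\sigma>0$, we can ensure that a small constant fraction of the positions is far, and this turns out to be enough.

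Below, $J$ is the all-one matrix, $\circ$ is the entrywise product, and $\succeq$ is the positive semidefinite order. By the Schur product theorem, $P\succeq aJ$ and $P'\succeq bJ$ with $a,b\ge0$ imply $P\circ P'\succeq abJ$.

\begin{defn}
A \emph{certificate for distance $a$} consists of a nonempty set $U\subseteq\Sigma_q^L$ and a symmetric matrix $P$, indexed by $U$ and with nonnegative entries, such that $P\succeq J$ and $(a-d_{\mathrm H})\circ P\succeq J$. Its \emph{value} is $q^L|U|^{-1}\max_{\ve x}P(\ve x,\ve x)$.
\end{defn}

The classical proofs of both bounds in $\RU$ provide certificates, as we verify in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:cert}
For all $x,\zeta>0$ there is $\xi>0$ such that, for all large $L$, there is a certificate for some distance $a\le(x-2\xi)L$ with value at most $q^{(\RU(x)+\zeta)L}$.
\end{lemma}

\begin{lemma}\label{lem:product}
Let $\eta,\xi>0$ and $\lambda=1/(\eta\xi)$. For $i=1,\dots,k$, suppose that there is a certificate of value $\Lambda_i$ for a distance $a_i\le2L$. Let $\mathcal B\subseteq(\Sigma_q^L)^k$ be such that any two distinct words have Hamming distance at least $a_i+\xi L$ in at least $\eta k$ positions $i$. Then
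$$|\mathcal B|\le2L\,\e^{\lambda(k+1)}\prod_{i=1}^k\Lambda_i .$$
\end{lemma}
\begin{proof}
Let $(U_i,P_i)$ be the certificates. Some translate of $\mathcal B$ has $n\ge|\mathcal B|\prod_i(|U_i|q^{-L})$ words in $U_1\times\dots\times U_k$. All matrices below are indexed by these words, and all products are entrywise. Let $d_i$ be the distance in position $i$. The matrix $\e^{-\lambda d_i/L}$ is a product of $L$ matrices, one per symbol, each of which is $\succeq\e^{-\lambda/L}J$. Hence $Q_i=P_i\e^{-\lambda d_i/L}$ satisfies $Q_i\succeq\e^{-\lambda}J$, and
$$\Phi=\sum_{i=1}^k\e^{-\lambda a_i/L}(a_i-d_i)P_i\prod_{j\ne i}Q_j\succeq k\,\e^{-\lambda(k+1)}J .$$
With $u_i=(a_i-d_i)/L$, we can also write
$$\Phi=L\,\Big(\prod_jQ_j\Big)\sum_iu_i\e^{-\lambda u_i}.$$
We always have $u\e^{-\lambda u}\le1/(\e\lambda)$, and we have $u\e^{-\lambda u}\le-\xi$ for $u\le-\xi$. For two distinct words, the last sum is thus at most $k/(\e\lambda)-\eta k\xi<0$. So $\Phi$ is nonpositive off the diagonal. Its diagonal entries are at most $2Lk\prod_i\max_{\ve x}P_i(\ve x,\ve x)$. Summing all entries, as in Delsarte's argument \cite{Del}, gives
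$$k\,\e^{-\lambda(k+1)}n^2\le2Lkn\prod_i\max_{\ve x}P_i(\ve x,\ve x),$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sub}]
Fix $0<\eta<\sigma$ and $\zeta>0$. Let $L$ be large, so that $h=\lceil\eta M\rceil\le s$. Split every codeword into sets $X_0,X_1,X_2,X_3$ with
$$|X_1|=\lfloor\kappa_1M\rfloor,\quad |X_2|=\lfloor\kappa_2M\rfloor,\quad |X_3|=s-h .$$
Then $|X_1|+2|X_2|\le2t$ and $|X_0|=(\kappa_0+\eta)M+O(1)$. Apply Lemma~\ref{lem:core} to $X_j$ in the graph $G_j$, for $j=1,2$. Let $\Code'$ be a largest subcode in which $X_0$ and both labels are fixed. By \eqref{eq:binom},
\begin{equation}\label{eq:subcode}
\log_q|\Code|\le(\kappa_0+\eta)(1-\beta)ML+\log_q|\Code'|+O(M).
\end{equation}
Within $\Code'$, the cores have fixed sizes $k_j\le\min\{\kappa_jM,D\alpha_j\}$.

For each codeword of $\Code'$, form all words consisting of a listing of $K(X_1)$ followed by a listing of $K(X_2)$. There are at least $k_1!k_2!/D^M$ of them. A position of two such words is far if its entries are far in the corresponding graph $G_j$.

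Words from different codewords have more than $h$ far positions. Otherwise, remove $X_3$ and the entries of the far positions from both codewords. At most $s$ sequences are removed from each. The remaining sequences can be paired as in Lemma~\ref{lem:conf}, by property 3) of Lemma~\ref{lem:core}, so the codewords would be confusable.

Words from the same codeword are far wherever they differ, and each of them differs in at most $h$ positions from at most $2^MM^h$ such words. Greedy selection therefore gives a set $\mathcal B$ of words, pairwise far in more than $h$ positions, with
$$|\mathcal B|\ge\frac{|\Code'|\,k_1!\,k_2!}{(2D)^MM^h}.$$

Far entries in $G_j$ have distance at least $j\delta L-1$. We may thus apply Lemma~\ref{lem:product} with the certificates of Lemma~\ref{lem:cert} for $x=\delta$ and $x=2\delta$, using the smaller of the two values of $\xi$. (If $k_1=k_2=0$, then $|\mathcal B|=1$.) Using $k_j!\ge\e^{-M}M^{k_j}$, we get
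\begin{align*}
\log_q|\Code'|\le{}&\sum_{j=1}^2k_j\big(\RU(j\delta)+\zeta-\beta\big)L\\
&+\eta\beta ML+O(M\log L).
\end{align*}
Here $k_j\le\kappa_jM$, and $k_j\le D\alpha_j=o(M)$ if $\beta>R_j$. Insert this in \eqref{eq:subcode}, divide by $ML$, and let $L\to\infty$ and then $\eta,\zeta\to0$.
\end{proof}

\section{Code Constructions}\label{sec:const}
\subsection{Concatenated Constructions}
The following codes combine the constant-weight and concatenated constructions of \cite{LSWY}.

\begin{construction}\label{con:conc}
Take the family of Lemma~\ref{lem:subsets} with one of the following choices, provided that $|I|\ge M$ and $u\le M$:
\begin{enumerate}
\item $I=\Sigma_q^L$ and $u=s+2t$;
\item $I$ a largest independent set of $G_1$ and $u=s+t$;
\item $I$ a largest independent set of $G_2$ and $u=s$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:conc}
Construction~\ref{con:conc} is $(s,t,\epsilon)_\ET$-correcting. Hence $C$ is at least each of
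$$\kappa_0(1-\beta),\quad(1-\sigma-\tau)(R_1-\beta),\quad(1-\sigma)(R_2-\beta).$$
\end{lemma}
\begin{proof}
In case 1), confusable sets satisfy $|\cS'\setminus\cS|\le s+2t$ by Lemma~\ref{lem:conf}. In case 2), no erroneous outcome belongs to $I$, so the decoder can discard these outcomes and is left with at most $s+t$ losses. In case 3), every received sequence is decoded in $I$, which leaves at most $s$ losses. The rates follow from Lemma~\ref{lem:subsets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
If $\beta>R_j$, then $L^{11}\alpha_j=o(M)$. By Theorem~\ref{thm:main} and \eqref{eq:binom}, $\beta>R_1$ therefore implies $C\le(1-\beta)(1-\sigma-2\tau)^+$, and $\beta>R_2$ implies $C\le(1-\beta)(1-\sigma-\tau)$. All lower bounds are contained in Lemma~\ref{lem:conc}, where $R_1=1$ for $\ET\in\{\mathbb I,\mathbb D\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dmc}]
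Two sequences have a common outcome exactly if they are close in $G=G_0^L$. We have $\Theta(G)=q^{C_0L}$ and $\alpha(G)=q^{(C_0-o(1))L}$. Case 3) of Construction~\ref{con:conc}, with $G$ in place of $G_2$, gives the lower bound. Conversely, keep any $M-s$ sequences of each codeword. No two of the resulting sets are matchable in $G$. So \eqref{eq:theta} gives
$$\log_q|\Code|\le(1-\sigma)(C_0-\beta)^+ML+O(M\log L).\qedhere$$
\end{proof}

\subsection{Special Constructions}
Beyond the threshold the rate is zero, but Theorem~\ref{thm:main} still gives the right number of bits up to a polynomial factor.

\begin{corollary}\label{cor:tight}
Let $2\delta<\theta$ and $\beta<H_q(\theta-2\delta)$. For large $L$, an optimal $(0,M,\epsilon)_{\mathbb S}$-correcting code satisfies
$$\min\{M,\lfloor\alpha_2/4\rfloor\}\le\log|\Code|\le c_qL^{11}\min\{M,\alpha_2\}.$$
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and $|\Code|\le q^{ML}$. For the lower bound, choose $\rho<\theta-2\delta$ with $H_q(\rho)>\beta$. At least $M$ sequences have weight at most $\rho L$, and at least half of all sequences have weight greater than $(\rho+2\delta)L$. Some translate of an optimal block code therefore contains a set $I$ of at least $\alpha_2/2$ sequences of the latter kind. Put $k=\min\{M,\lfloor|I|/2\rfloor\}$, and fix $M-k$ sequences of weight at most $\rho L$. Adding any $k$ elements of $I$ to them gives $\binom{|I|}k\ge2^k$ codewords. Of any two codewords, the first contains a sequence at distance greater than $2\epsilon$ from all sequences of the second. Since no sequence is lost, they are not confusable.
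\end{proof}

The same threshold governs the model of \cite{SRB,SCI}, in which only the total number of errors is limited.

\begin{corollary}
Consider codes that correct any $\lfloor\delta ML\rfloor$ substitutions in the set. Their rate tends to zero if $\beta>R_2$. A positive rate is achievable if $\beta$ is smaller than the value of $R_2$ at some $\delta'>\delta$.
\end{corollary}
\begin{proof}
Such a code is $(0,M,\epsilon)_{\mathbb S}$-correcting, which gives the first claim. For the second, put $\epsilon'=\lfloor\delta'L\rfloor$, and let $I$ be a largest block code with minimum distance greater than $2\epsilon'$. Suppose that $\cS,\cS'\subseteq I$ have a common output, and group the sequences of both sets by their outcomes. A group containing $j\ge2$ distinct words of $I$ accounts for at least $j\epsilon'$ errors. Every element of the symmetric difference lies in such a group. Thus $2\epsilon'|\cS\setminus\cS'|\le2\delta ML$, and Lemma~\ref{lem:subsets} applies with $u=(\delta/\delta'+o(1))M$.
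\end{proof}

\section{Conclusion}\label{sec:concl}
When every sequence may be erroneous, codes over sets of positive rate exist if the best block code of the same length has exponentially more than $M$ codewords. They do not exist if it has exponentially fewer. This gives the zero-rate threshold and the high-noise capacity for all error types. In the other direction, $R_2$ can be read off from the set of $\beta$ for which $C>0$, so the classical problem cannot be avoided.

It remains open whether $C=(1-\sigma)(R_2-\beta)^+$ for $\sigma+\tau=1$, and whether the upper bound of Theorem~\ref{thm:sub} holds for $\sigma=0$. Our constants are far too large for present strand lengths, and the true power of $L$ in Theorem~\ref{thm:main} is unknown.

\appendices
\section{Auxiliary Lemmas}\label{app:aux}
\begin{lemma}\label{lem:bern}
Let $S$ be a sum of $n$ independent Bernoulli variables, and let $m$ be its mean.
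\begin{enumerate}
\item For $0<\zeta\le1$ and $b>0$, $\Pr[|S-m|>\zeta m+b]\le2\e^{-\zeta b/3}$.
\item If $m$ is an integer, then $\Pr[S=m]\ge1/(n+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Chernoff bound gives $\Pr[|S-m|>x]\le2\e^{-x^2/(2m+x)}$. For $x=\zeta m+b$ we have $2m+x\le3x/\zeta$, which proves 1). By Darroch's theorem \cite{Dar}, a most likely value of $S$ differs from $m$ by less than one. This proves 2).
\end{proof}

\begin{lemma}\label{lem:hall}
Consider a bipartite graph with $n$ vertices on each side. If every set $U$ of at most $\lceil n/2\rceil$ vertices on either side has at least $|U|$ neighbors, then the graph has a perfect matching.
\end{lemma}
\begin{proof}
Suppose that a set $U$ with $|U|>\lceil n/2\rceil$ violates Hall's condition. Then some $n-|U|+1\le\lceil n/2\rceil$ vertices on the other side have no neighbor in $U$. They have at most $n-|U|$ neighbors, a contradiction.
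\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cert}]
The function $\RU$ is continuous. It thus suffices to construct, for $0<y<\theta$ and for each of the two bounds, a certificate for a distance $a\le(y+o(1))L$ whose value has exponent equal to at most that bound at $y$, up to $o(1)$.

\emph{Elias bound.} Let $\omega=\theta-\theta\sqrt{1-y/\theta}$, so that $2\omega-\omega^2/\theta=y$. Let $U$ consist of the sequences of weight $\lfloor\omega L\rfloor$, and let $P=J$. Write $f(\ve x)\in\{0,1\}^{qL}$ for the vector of symbol indicators of $\ve x$, and $\bar f$ for its average over $U$. By symmetry, $\langle f(\ve x),\bar f\rangle=\|\bar f\|^2$ on $U$. Therefore
$$\langle f(\ve x)-\bar f,f(\ve y)-\bar f\rangle=L-\|\bar f\|^2-d_{\mathrm H}(\ve x,\ve y).$$
The left side is a Gram matrix, so we may take $a=L-\|\bar f\|^2+1$. Since $\|\bar f\|^2=L\big((1-\omega)^2+\omega^2/(q-1)\big)+O(1)$, we get $a=yL+O(1)$. The value is $q^{(1-H_q(\omega)+o(1))L}$.

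\emph{Linear programming bound.} We follow \cite{NS}. The map $\gamma$ is an involution of $[0,\theta]$. Put $\rho=\gamma(y)$ and $r=\lfloor\rho L\rfloor$. Let $\mathbf A$ be the adjacency matrix of the Hamming graph, and let $\nu$ be the largest eigenvalue of its restriction to the ball of radius $r$ around zero. Let $g\ge0$ be the corresponding unit eigenvector, extended by zero. It depends only on the weight, and $\mathbf Ag\ge\nu g$ entrywise.

The normalized indicators $e_i$ of the spheres satisfy $\langle e_i,\mathbf Ae_i\rangle=(q-2)i$ and $\langle e_i,\mathbf Ae_{i+1}\rangle=\sqrt{(q-1)(i+1)(L-i)}$. Testing with the sum of the $e_i$ over $r-\sqrt L<i\le r$ gives
$$\nu/L\ge(q-2)\rho+2\sqrt{(q-1)\rho(1-\rho)}-o(1).$$
Hence $a_0=((q-1)L-\nu)/q\le(\gamma(\rho)+o(1))L=(y+o(1))L$.

Let $T(\ve z)=\sum_{\ve y}g(\ve y)\e^{2\pi\mathrm i\langle\ve y,\ve z\rangle/q}$, which is real. The function $(a_0-\wt)T$ has the nonnegative Fourier coefficients $(\mathbf Ag-\nu g)/q$. So $(a_0-\wt)T^2$ and $T^2$ have nonnegative coefficients as well, and the constant coefficient of $T^2$ is $\|g\|^2=1$. Thus $U=\Sigma_q^L$ and $P(\ve x,\ve y)=T(\ve x-\ve y)^2$ form a certificate for distance $a_0+1$. Its value is $(\sum g)^2\le q^{H_q(\rho)L}$, by the Cauchy-Schwarz inequality.
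\end{proof}

\section{Proof of Lemma \ref{lem:cluster}}\label{app:cluster}
We first find a bipartite expander inside the given subgraph. Sampling its vertices proportionally to their degrees gives the cluster, and a much sparser sample gives the tag. Put
$$\phi=\frac1{16\ell^2},\quad\zeta=\frac\phi{16},\quad d_1=\frac d{64\ell^2},\quad p=\frac{2^{35}\ell^9}d .$$
Since $d\ge D$, we have $p\le1$ and $d_1\ge2^{29}$.

\emph{Step 1: An expander.} Take a maximum cut $(A_0,B_0)$ of the graph that $G$ induces on the vertices of the given subgraph. In Steps 1 and 2 we count only edges across this cut. Let $\vol(v)\ge d/2$ be the number of such edges at $v$, and let $e(Y)$ be the number of such edges inside $Y$. Functions on vertices are extended to sets by summation.

Divide each side into $\ell$ classes, according to the value of $\lfloor\log\vol(v)\rfloor$. Consider the $\ell^2$ unions of one class from each side. Every edge lies in one of them, and every vertex lies in $\ell$ of them. Some nonempty union $X_0$ therefore satisfies $e(X_0)\ge\vol(X_0)/(2\ell)$.

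For nonempty $Y\subseteq X_0$, let $\omega(Y)=2\ell+\log\vol(Y)$, which lies in $[2\ell,4\ell]$. Choose a nonempty $X\subseteq X_0$ that maximizes $e(X)/(\vol(X)\omega(X))$, and put $\rho=e(X)/\vol(X)$. Comparison with $X_0$ gives $\rho\ge1/(4\ell)$. For $Y\subseteq X$, maximality gives $e(Y)\le\rho\vol(Y)$. It also gives
$$e(Y)\le\rho\Big(1-\frac1{4\ell}\Big)\vol(Y)\quad\text{if }\vol(Y)\le\frac{\vol(X)}2 .$$
Let $\deg(v)$ be the degree of $v$ within $X$. Then
\begin{equation}\label{eq:deg}
\vol(v)\ge\deg(v)=e(X)-e(X\setminus\{v\})\ge\vol(v)/(4\ell).
\end{equation}
The number of edges between $Y$ and $X\setminus Y$ is $\partial(Y)=e(X)-e(Y)-e(X\setminus Y)$. Applying the two bounds above to the part of smaller volume and its complement yields
\begin{equation}\label{eq:exp}
\partial(Y)\ge\phi\min\{\deg(Y),\deg(X\setminus Y)\}.
\end{equation}

Put $A=X\cap A_0$, $B=X\cap B_0$, $\mu=\max_{v\in X}\deg(v)$ and $w(v)=\deg(v)/\mu$. The two sides have the same total weight $W$. For all $u\in A$ and $v\in B$,
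\begin{equation}\label{eq:weight}
\deg(u)w(v)=w(u)\deg(v)\ge d_1 .
\end{equation}
Indeed, suppose by symmetry that $\mu$ is attained in $B$. Volumes within $B$ differ by a factor of at most two, so \eqref{eq:deg} gives $\mu\le8\ell\deg(v)$ and $\deg(u)\ge d/(8\ell)$. In particular, the neighbors of each vertex have total weight at least $d_1$, and $W\ge d_1$.

\emph{Step 2: Fingerprints.} For nonempty $F\subseteq A$, put $Z_F=\Gamma(F)\cap B$ and
$$\overline F=\{u\in A:\ w\big((\Gamma(u)\cap B)\setminus Z_F\big)<\zeta d_1\}.$$
Every nonempty $U\subseteq A$ contains a nonempty $F$ with
\begin{equation}\label{eq:finger}
U\subseteq\overline F\quad\text{and}\quad w(Z_F)\ge\zeta d_1|F| .
\end{equation}
To find it, start with any element of $U$ and keep adding elements of $U\setminus\overline F$. Each of them adds weight at least $\zeta d_1$ to $Z_F$.

Write $z=w(Z_F)$. We claim that
\begin{equation}\label{eq:container}
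z<0.6W\quad\Longrightarrow\quad(1-2\zeta)\,w(\overline F)\le(1-\phi)z .
\end{equation}
By \eqref{eq:weight}, each $u\in\overline F$ has at most $\zeta\deg(u)$ neighbors in $B\setminus Z_F$. So the number $e'$ of edges between $\overline F$ and $B\setminus Z_F$ is at most $\zeta\deg(\overline F)$. For $Y=\overline F\cup Z_F$, this gives
$$\frac{\partial(Y)}\mu=z-w(\overline F)+\frac{2e'}\mu\le z-(1-2\zeta)w(\overline F).$$
As $\partial(Y)\ge0$, we get $w(\overline F)\le1.1z$. If $z<0.6W$, then $w(X\setminus Y)\ge2W-2.1z\ge z$. Also $w(Y)\ge z$. Now \eqref{eq:exp} gives $\partial(Y)/\mu\ge\phi z$, which proves \eqref{eq:container}. The same definitions and statements apply with $A$ and $B$ exchanged.

\emph{Step 3: Sampling.} For $\pi\in\{1,p\}$, call $P\subseteq A$ a \emph{$\pi$-sample} if
\begin{equation}\label{eq:sample}
\Big|\frac{|P\cap Z|}\pi-w(Z)\Big|\le\zeta w(Z)+\zeta^2d_1|F|
\end{equation}
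holds for every nonempty $F\subseteq V$ and for the following sets $Z$: the set $\Gamma(F)\cap A$, the set $A$, and, if $F\subseteq A$, the set $\overline F$. Samples of $B$ are defined in the same way. Taking $Z=A$ and $|F|=1$ shows that $\big||P|/\pi-W\big|\le2\zeta W$.

Include each vertex $v$ independently with probability $\pi w(v)$. We have $p\zeta^3d_1=32\ell$. By Lemma~\ref{lem:bern}, each inequality \eqref{eq:sample} thus fails with probability at most $2N^{-10|F|}$. A union bound shows that the random set is a $\pi$-sample with probability at least $1-12N^{-9}$. In particular, there are $p$-samples $T_A\subseteq A$ and $T_B\subseteq B$.

For $\pi=1$, let $A^*\subseteq A$ and $B^*\subseteq B$ be the random sets. The variable $|A^*|+|B\setminus B^*|$ has the integer mean $|B|$. By Lemma~\ref{lem:bern}, $|A^*|=|B^*|$ with probability at least $1/(N+1)>24N^{-9}$. So there are $1$-samples $A^*$ and $B^*$ of a common size $n$.

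The cluster is $Q=A^*\cup B^*$. Its tag is the list $d,n,|T_A|,|T_B|$, followed by the numbers of the vertices in $T_A$ and then in $T_B$. No tag is a proper prefix of another. Since $|T_A|,|T_B|\le2pn$ and $pn\ge pd_1/2\ge1$, the tag has length at most $8pn=2^{37}\ell^9|Q|/d$. The family of the lemma consists of all clusters that can be obtained in this way, and property 2) is proved.

\emph{Step 4: Equal tags.} Consider a second cluster with the same tag, and mark its data with a tilde. The two clusters share $d_1$, $p$, $n$, $T_A$ and $T_B$. Let $U\subseteq A^*$ with $1\le|U|\le\lceil n/2\rceil$. Choose $F\subseteq U$ as in \eqref{eq:finger}, and put
$$z=w(\Gamma(F)\cap B),\qquad\tilde z=\tilde w(\Gamma(F)\cap\tilde B).$$
For this $F$, the last term in \eqref{eq:sample} is at most $\zeta z$. The set $T_B$ is a $p$-sample for both clusters, so
$$(1-2\zeta)z\le|T_B\cap\Gamma(F)|/p\le(1+\zeta)\tilde z+\zeta z .$$
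Hence $\tilde z\ge(1-4\zeta)z$. As $\tilde B^*$ is a $1$-sample,
$$|\Gamma(U)\cap\tilde B^*|\ge|\Gamma(F)\cap\tilde B^*|\ge(1-\zeta)\tilde z-\zeta z\ge(1-6\zeta)z .$$
If $z\ge0.6W$, the right side is at least $0.58W\ge\lceil n/2\rceil\ge|U|$. Otherwise, \eqref{eq:finger}, \eqref{eq:sample} and \eqref{eq:container} give
\begin{align*}
|U|&\le|A^*\cap\overline F|\le(1+\zeta)w(\overline F)+\zeta z\\
&\le\big((1+4\zeta)(1-\phi)+\zeta\big)z\le(1-11\zeta)z .
\end{align*}
In both cases, $|\Gamma(U)\cap\tilde B^*|\ge|U|$.

By symmetry, the same holds for subsets of $\tilde B^*$ and the vertices of $A^*$ close to them. Lemma~\ref{lem:hall} shows that $A^*$ and $\tilde B^*$ are matchable. In the same way, $B^*$ and $\tilde A^*$ are matchable. The two bijections together match $Q$ with $\tilde Q$, which proves property 1). \qed

\end{document}
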